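# Tree-independence number and Baker's technique: pseudo-disk graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\varepsilon>0$ there is an integer $s$ such that every vertex-weighted pseudo-disk graph has an induced subgraph of tree-independence number at most $s$ carrying all but an $\varepsilon$ fraction of the weight. Hence pseudo-disk graphs are fractionally tree-$\alpha$-fragile, which answers a question of Galby, Munaro, and Yang.

## 1. Introduction

Many approximation schemes discard a small part of the input and solve the rest along a tree-decomposition. The classical examples are Baker's technique for planar graphs [2] and the shifting technique of Hochbaum and Maass [10]. Dvořák [7] isolated the underlying structural property and called it *fractional treewidth-fragility*.

Geometric intersection graphs can be complete, so treewidth is not the right measure for them. A suitable replacement is the *tree-independence number* $\operatorname{tree-}\alpha$, due to Yolov [14] and to Dallard, Milanič, and Štorgel [6], which measures a bag by its independence number. Galby, Munaro, and Yang [9] call a class *fractionally tree-$\alpha$-fragile* if there is a function $f$ with the following property. For every $r$, every graph in the class has a multiset of induced subgraphs of tree-independence number at most $f(r)$ such that each vertex lies in at least a $1-1/r$ fraction of them. They proved this for intersection graphs of fat objects, including disks, and derived approximation schemes from efficient versions of the property.

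*Pseudo-disks* are the standard topological generalization of disks: they are regions whose boundaries pairwise cross at most twice. They need not be fat, so there is no grid to shift. Their intersection graphs also have unbounded layered tree-independence number [9].

**Question 1.1** (Galby, Munaro, and Yang [9, Question 7]). *Is the class of pseudo-disk graphs fractionally tree-$\alpha$-fragile?*

Munaro [12] recently singled out this question as a test case for the relation between fragility and sublinear separators. Pseudo-disk graphs do have such separators, by de Berg et al. [3], but the resulting bounds grow with the number of vertices. The approximation schemes for independent sets of pseudo-disks in [1, 4] use separators or local search and do not give fragility. We answer the question affirmatively.

**Theorem 1.2.** *For every $\varepsilon\in(0,1/2]$, every pseudo-disk graph $G$ with a weighting $\mu$ has a set $X$ of vertices with $\mu(X)\le\varepsilon\mu(G)$ and*
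$$\operatorname{tree-}\alpha(G-X)\le 2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}.$$
*Consequently, the class of pseudo-disk graphs is fractionally tree-$\alpha$-fragile.*

The theorem is structural, and we make no claim about running time. The more general question from [9] about string graphs with no induced $K_{t,t}$ remains open.

**Structure of the paper and overview of our techniques.** Section 2 collects our tools. In Section 3 we show that a small deletion reduces the tree-independence number from $W$ to a power of $\log W$, and we iterate. For this reduction we arrange the vertices in levels. One lemma cuts the connections across levels, and another decomposes a single level. Both are proved in Section 4.

The first lemma is the main difficulty. We cannot cut afresh at every level, because a disk would then be at risk once for each earlier level. Instead we keep one system of labelled arcs for all levels, and cut along the arcs whose labels are selected at random. A long strip of disks might avoid seeing many labels by folding back and forth across the same arcs. At a fold, however, the old label is no longer needed, and we can replace it with a new one. In this way long strips see many labels, while almost every disk depends on at most four.

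## 2. Preliminaries

**Basic notions and notation.** We write $\alpha(X)$ for the independence number of a vertex set $X$, and $N(X)$ for its open neighbourhood. The *$\alpha$-width* of a tree-decomposition is the largest independence number of a bag, and $\operatorname{tree-}\alpha(G)$ is the least $\alpha$-width of a tree-decomposition of $G$. By approximation, we may take all weights to be positive rationals. Constants in $O(\cdot)$ are absolute. For $\delta\in(0,1/2]$, put $L(\delta)=\lceil\delta^{-1}\ln\delta^{-1}\rceil$, so that $(1-\delta)^{L(\delta)}\le\delta$.

**Pseudo-disks.** A family of closed topological disks in the plane is a *family of pseudo-disks* if any two boundaries are disjoint or cross in exactly two points. We identify the vertices of its intersection graph with its members, and call them *disks*. All sets and curves are polygonal and in general position.

A *copy* of $\partial u$ is a closed curve drawn inside the disk $u$, very close to its boundary. We always take a fresh copy. Thus two copies cross at most twice, and a copy meets each disk in a connected set.

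**Theorem 2.1** (Pinchasi [13]). *Every nonempty finite family of pseudo-disks has a member that meets at most $d=156$ pairwise disjoint members.*

By repeatedly removing such a member, we order the disks so that each meets at most $d$ pairwise disjoint disks that are not *smaller* than itself. Put $t=d+1$. There are two consequences.

- **(P1)** There are no two independent sets of size $t$ such that each disk of the first meets each disk of the second.
- **(P2)** Every set $U$ of disks is a union of at most $\alpha(U)$ sets of independence number at most $d$.

For (P1), consider the smallest of these disks. For (P2), repeatedly remove the smallest remaining disk together with its neighbours.

**Planarity and separators.** We use two consequences of Euler's formula.

- **(E1)** In a simple bipartite planar graph with $n$ vertices on one side, at most $2n$ vertices on the other side have degree at least $3$.
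- **(E2)** In a loopless multigraph drawn on the sphere with $n\ge3$ vertices, call two edges *parallel* if they bound a region with no vertex inside. There are at most $3n$ classes of parallel edges.

**Theorem 2.2** (Lee [11]). *Every string graph with $n$ vertices and $e$ edges has a set of $O(\sqrt e)$ vertices whose removal leaves components with at most $2n/3$ vertices.*

**The sharing lemma.** Many disjoint connected sets cannot all have private neighbours in a set of small independence number.

**Lemma 2.3.** *There are constants $m$, $k_0$, $\eta$ with $\eta k_0\ge t$ such that the following holds. Let $k\ge k_0$, and let $U$ be a set of disks with $\alpha(U)\le W$. Let $\mathcal Q$ be a family of more than $mW^k$ pairwise disjoint compact connected sets, where each $Q\in\mathcal Q$ meets every disk of an independent set $I_Q\subseteq U$ of size $k$. Then some $Q'\in\mathcal Q$ meets at least $\eta k$ disks of $I_Q$ for some $Q\neq Q'$.*

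*Proof.* Let $m$ be the Ramsey number $R(4,d+1)$, let $\eta=1/(2m^2)$, and suppose that the conclusion fails. By (P2), there are $Q_1,\dots,Q_m$ with $I_{Q_j}=\{u_{j,1},\dots,u_{j,k}\}$ such that $\alpha(\{u_{1,a},\dots,u_{m,a}\})\le d$ for every $a$.

For at least $k/2$ indices $a$, no $u_{j,a}$ meets any $Q_{j'}$ with $j'\ne j$. For each such $a$, four of the disks $u_{j,a}$ pairwise intersect. We may therefore assume that $u_{1,a},\dots,u_{4,a}$ pairwise intersect for at least $k/(2m^4)$ of these indices.

Among the disks now under consideration, each meets at most $4d$ larger ones. By Turán's theorem, if $k_0$ is large, there are three indices $a$ whose unions $u_{1,a}\cup\dots\cup u_{4,a}$ are pairwise disjoint. For each of them, join a fixed point of $u_{4,a}$ to $Q_j$ within $u_{4,a}\cup u_{j,a}$, for $j=1,2,3$, stopping on reaching $Q_j$. This gives a planar model of $K_{3,3}$, a contradiction. ∎

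## 3. The main theorem

Let $V_1,V_2,\dots$ partition $V(G)$. An *$i$-component* is a component of $G[V_{\ge i}]$, and its *top* is its intersection with $V_i$. The partition is a *levelling* with parameters $W\ge2$, $(n_i)$, $(\lambda_i)$ if the following hold for every $i$.

- **(L1)** The top of each $i$-component has weight at most $\lambda_i$.
- **(L2)** We have $\alpha(V_{<i})\le Wn_i$. The $i$-components that have neighbours can be divided into at most $n_i$ *groups*, each with a neighbourhood of independence number at most $W$.
- **(L3)** No vertex of $V_i$ has $k_0$ independent neighbours in $V_{<i}$.

We postpone the proofs of the next two lemmas to Section 4.

**Lemma 3.1.** *For every $\delta\in(0,1/2]$ there is $\kappa=2^{O(L(\delta))}$ with the following property. Let $G$ be a weighted pseudo-disk graph with a levelling such that $\lambda_{i+1}\le2^{-\kappa}\lambda_i$ for all $i$. Then there is a set $X$ with*
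$$\mu(X)\le 11\delta\mu(G)+W^\kappa\sum_i n_i\lambda_i$$
*such that, in $G-X$, every $i$-component $B$ satisfies $\alpha(N(B))\le\kappa$, for every $i$.*

**Lemma 3.2.** *Let $H$ be a weighted pseudo-disk graph, let $T\subseteq V(H)$, and let $w\ge2$, $\delta\in(0,1/2]$, and $\lambda\ge2\tau>0$. Suppose that $\mu(T)\le\lambda$ and that $\alpha(N(B))\le w$ for each component $B$ of $H-T$. Then there is $X\subseteq T$ with $\mu(X)\le\delta\mu(T)+\tau\alpha(T)$ such that $H[T\setminus X]$ has a tree-decomposition of $\alpha$-width $(w\delta^{-1}\log(\lambda/\tau))^{O(1)}$ in which each set $N(B)\setminus X$ is contained in a bag.*

Together they give the following reduction.

**Lemma 3.3.** *There is a constant $c$ such that the following holds for $0<\delta\le1/c$ and $W\ge2$. Every weighted pseudo-disk graph $G$ with $\operatorname{tree-}\alpha(G)\le W$ has a set $X$ with $\mu(X)\le c\delta\mu(G)$ and $\operatorname{tree-}\alpha(G-X)\le(2^{L(\delta)}\log W)^c$.*

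*Proof.* Assume $\mu(G)=1$. Fix a tree-decomposition of $\alpha$-width at most $W$ on a rooted binary tree. Take $\kappa\ge\max\{k_0,1/\delta\}$ as in Lemma 3.1. Let $\Delta$ be a sufficiently large constant multiple of $\kappa\log W$, and put $\theta_j=2^{-j\Delta}$.

We mark nodes in stages $j=1,2,\dots$, and call a vertex *covered* once it lies in a marked bag. In stage $j$, as long as some bag has uncovered weight greater than $\theta_j$, we mark its node. We then close the marked set under lowest common ancestors, as in [8]. Let $M_j$ be the marked set after stage $j$, and let $Y_j$ be the set of vertices first covered in that stage. For $j\le0$ both sets are empty. Since $|M_j|\le2\sum_{j'\le j}\mu(Y_{j'})/\theta_{j'}$, we have
$$\sum_j\theta_{j+1}|M_j|\le4\cdot2^{-\Delta}.\tag{1}$$

Let $r=\lceil1/\delta\rceil$. Choose $j_1\in(-r,0]$ so that, with $j_i=j_1+(i-1)r$, the sets $Y_{j_i}$ have total weight at most $\delta$. Delete these sets, and define
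$$V_i=\bigcup_{j_i<j<j_{i+1}}Y_j,\qquad \lambda_i=\theta_{j_i}/\delta,\qquad \tau_i=\theta_{j_{i+1}},\qquad n_i=3|M_{j_i-1}|.$$

We now arrange (L1)–(L3), with $2W$ in place of $W$.

For (L1), repeatedly cut the tree at a lowest node whose remaining subtree carries more than $\lambda_i$ of the weight of $V_i$. Delete the vertices of $V_{\ge i}$ in the bags of these nodes. There are at most $\mu(V_i)/\lambda_i$ such nodes, and each costs at most $\theta_{j_i}$. The total cost for level $i$ is at most $\delta\mu(V_i)$.

For (L2), the bags meeting an $i$-component lie in a single component of the tree minus $M_{j_i-1}$. Group the $i$-components accordingly. Each such subtree has at most two marked neighbours, and their bags contain the neighbourhood of the group. Also, $V_{<i}$ is covered by the bags of $M_{j_i-1}$.

For (L3), fix a group. From each of its $i$-components whose top violates (L3), choose one violating disk together with $k_0$ independent earlier neighbours. Draw an arc $x\to y$ if $y$ meets $t$ of the neighbours chosen for $x$. By (P1), the out-degrees are at most $t2^{k_0}$. By Lemma 2.3, independent sets in this digraph have size at most $m(2W)^{k_0}$. So only $O(W^{k_0})$ components of the group are involved, and we delete their tops.

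Next apply Lemma 3.1. Then apply Lemma 3.2 to each remaining $i$-component and its top, with parameters $\kappa$, $\delta$, $\lambda_i$, $\tau_i$. The total weight deleted is at most
$$O(\delta)+W^{O(\kappa)}\sum_i n_i\lambda_i+\sum_i\tau_i\alpha(V_i).$$
As $\alpha(V_i)\le W|M_{j_{i+1}-1}|$, this is $O(\delta)$ by (1) and the choice of $\Delta$.

For each $i$-component $B$, add the surviving vertices of $N(B)$ to every bag of its decomposition. Attach the decomposition of each $(i+1)$-component inside $B$ to a bag containing its surviving neighbourhood. The result is a tree-decomposition of $\alpha$-width $(\kappa r\Delta)^{O(1)}=(2^{L(\delta)}\log W)^{O(1)}$. ∎

*Proof of Theorem 1.2.* We may take $c$ to be large. For $j\ge1$, put $\delta_j=\varepsilon/(c2^j)$, $L_j=L(\delta_j)$, and $W_j=2^{2cL_j}$. Then $\log W_{j+1}\le8cL_j\le2^{L_j}$. So Lemma 3.3 reduces the bound $W_{j+1}$ to $W_j$, at a cost of at most $\varepsilon2^{-j}\mu(G)$. Start with any $j$ such that $W_{j+1}\ge|V(G)|$ and descend to $W_1$. This proves the first assertion.

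By the minimax theorem, there is a rational probability distribution on sets $X$ with $\operatorname{tree-}\alpha(G-X)\le W_1$ such that each vertex belongs to $X$ with probability at most $\varepsilon$. This gives the required multiset. ∎

## 4. Gates in pseudo-disk graphs

Until Section 4.5, we work in the setting of Lemma 3.1 and write $L=L(\delta)$. We also use an integer $k_*=2^{O(L)}$ with $k_*\ge2t$, which is fixed in Section 4.4.

We process the levels in increasing order. During level $i$, the disks of $V_{<i}$ are *early* and the others are *live*. The *live region* is the union of the live disks. A curve is *live* if it lies in the live region, and *empty* if it avoids it. Empty curves remain empty at later levels.

A *box* is a closed topological disk whose boundary is divided into four arcs: two opposite *walls*, and a left and a right *end*. A *rung* is an arc in the box joining the walls. A curve *traverses* the box if it has a subcurve in the box joining the ends.

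### 4.1. Structure of gates

A *gate* is an arc on a copy of the boundary of an early disk. Gates are pairwise disjoint and are never removed. We view the two *sides* of a gate as parallel arcs bounding a very thin strip. Each side is divided into intervals called *ports*, and each port carries a *label*. The ends of ports are *pins*. A *chord* is a component of the live region with the gates removed. A disk is *older* than a gate if it was already early when the gate was created.

Initially there are no gates. We use two operations, several of which may be performed at once.

- We may *create* a gate, giving each side a new label.
- We may *rename* a subinterval of a port, making it a port with a new label.

In particular, each label occurs on only one side of one gate. We maintain the following properties.

- **(G1)** No pin lies in the live region.
- **(G2)** Each disk of $V_j$ meets at most one gate created during levels $1,\dots,j$.
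- **(G3)** The disks that meet a gate and are older than it have independence number at most $3k_*$.
- **(G4)** When an interval is renamed, every chord touching it touches only ports with its old label.
- **(G5)** Just after a label $f$ is introduced, its port is one end of a box with empty walls and no pin in its interior. There are $L$ further ports that are rungs of this box, the last being its other end. The labels of these $L+1$ ports occur nowhere else at that time.

The construction is deterministic. Once it is complete, *select* each label independently with probability $\delta$. A disk $x\in V_i$ is *hit* if, at the end of level $i$, it meets a chord touching a port with a selected label.

A curve *exposes* a label $g$ if it has a subcurve that runs from a port labelled $g$ to a port with another label and is otherwise disjoint from the gates.

**Lemma 4.1.** *A curve contained in the union of the disks of $V_{\ge i}$ that are not hit does not expose a selected label at any time during level $i$.*

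*Proof.* Suppose that it exposes a selected label $g$. At each later time, let $\sigma$ be the part of the exposing subcurve from its start to the next gate. The label at the far end of $\sigma$ is never $g$. So, by (G4), the start keeps the label $g$ as long as $\sigma$ is live.

At the end of each level $j\ge i$, every disk of $V_j$ meeting the interior of $\sigma$ is therefore hit. Hence $\sigma$ is covered by disks of later levels that are not hit. After the last level this is impossible. ∎

We record crossings by words, as is usual for curves on surfaces. A curve reads $g$ when it leaves a gate through a port labelled $g$, and $g^{-1}$ when it enters through such a port. It thus defines a walk in the Cayley tree of the free group on the labels, and a *reduced word*. Every subword of the reduced word is the reduced word of a subcurve. In a box with no interior pin, the reduced word of a curve depends only on its endpoints.

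**Lemma 4.2.**

1. *A curve exposes every label that occurs in its reduced word at a position other than the first or last.*
2. *If the reduced word of a live curve has $\ell\le L$ distinct labels, then its length is less than $3^\ell$.*

*Proof.* For the first statement, by reversing the curve we may assume that the letter is $g$ rather than $g^{-1}$. After the walk crosses the corresponding edge for the last time, it next reads some $h^{-1}$. Since it does not go back, $h\ne g$.

For the second, let $f$ be a most recently introduced label in the word. By induction it suffices to show that $f$ occurs at most twice. Undoing the later operations induces a homomorphism of free groups that fixes the word. So we may work at the time when $f$ was introduced, with the box from (G5).

Suppose that an occurrence of $f$, corresponding to an edge $e$ of the Cayley tree, is directed into the box. Crossing the box and leaving by its other end leads across a fixed edge $e'$. The tree path from $e$ to $e'$ contains all $L$ further labels of (G5), since a curve crossing the box crosses each of their ports an odd number of times.

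The labels of $e$ and $e'$ occur only on the ends of the box, and a live curve cannot cross its walls. So, whenever the walk is in the part of the tree between $e$ and $e'$, the curve is in the box. There it crosses no edge labelled $f$ other than $e$. A later occurrence of $f$ in the reduced word would thus lie beyond $e'$, and the word would have $L+1$ distinct labels.

Hence an occurrence directed into the box is the last one. Symmetrically, an occurrence directed out of the box is the first one. ∎

### 4.2. Existence of barriers and traps

A *barrier* is a box with empty walls such that some subarc of a gate is a rung of it, and there are $L$ labels each exposed by every live curve traversing it. We require this only at the time when the barrier is built. The barrier is *shut* if one of these $L$ labels is selected, which has probability at least $1-\delta$. By Lemma 4.1, no curve in the union of the live disks that are not hit traverses a shut barrier.

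A *ladder* is a box with a sequence of disjoint *designated rungs*, including both ends, that lie on copies of the boundaries of pairwise disjoint early disks. A ladder is *clean* if the following hold.

- **(C1)** It contains no pin and no entire early disk.
- **(C2)** Each wall is live, and the early disks meeting it have independence number at most $k_*$.
- **(C3)** No subarc of a gate inside it meets $k_0+2$ designated rungs whose disks are older than that gate.

An *inner ladder* is a part of a clean ladder, between two designated rungs, that leaves at least $t$ designated rungs on each side. An early disk meeting an inner ladder meets a wall of the clean ladder, or meets all $t$ spare rungs on one side. By (P1),
$$\text{the early disks meeting an inner ladder have independence number at most }3k_*.\tag{2}$$

A *lane* of a ladder is a component of its intersection with the live region that meets both ends. Lanes are linearly ordered. Draw an empty curve from end to end between every two consecutive lanes. These curves divide the ladder into *channels*, each containing one lane. A *run* is a union of consecutive channels not including either outer channel. It is a box with empty walls.

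**Observation 4.3.** *Let $\mathcal F$ be a family of connected subsets of a run, each meeting one of its walls. We can discard two channels so that every run formed by the remaining ones either avoids all members of $\mathcal F$, or has both walls met by a single member.*

Indeed, discard the lowest channel reached by a member meeting the upper wall, and the highest channel reached by a member meeting the lower wall.

**Lemma 4.4.** *There is $K_0=2^{O(L)}$ such that the following holds for every inner ladder with $K\ge K_0$ designated rungs. We can discard $K2^{O(L)}$ channels, and perform operations away from its ends that add $K2^{O(L)}$ ports and preserve (G1)–(G5), so that every maximal remaining run is a barrier.*

*Proof.* Put $D=3^L+2$ and $b=(2L+1)(2D+2)$. Choose $b$ *blocks* in the ladder, each spanned by $2k_0+1$ consecutive designated rungs. Separate them from each other and from the ends by $k_0+2$ further designated rungs. This determines $K_0$.

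By (G2), each designated rung has at most two crossings with gates than which its disk is not older. Discard the channels containing these crossings, and the two outer channels.

In a remaining run, call a component of the intersection with a gate a *piece*. By (C3), a piece meeting a block meets neither another block nor an end. By (C1), it has both endpoints on the walls. For each run and each block, apply Observation 4.3 to the pieces meeting that block.

Fix a resulting maximal run $\Omega$. For each block, either its intersection with $\Omega$ avoids all gates, or one of its pieces contains a rung of $\Omega$.

*Case 1: at least $2L+1$ blocks avoid all gates within $\Omega$.* In each of $2L+1$ such blocks, create a gate on a subarc of the middle designated rung that is a rung of $\Omega$. A live disk meeting this gate cannot cross the walls of $\Omega$, and by (L3) it cannot leave the block. So it meets no other gate, which gives (G2). Property (G3) follows from (2).

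Each new side has at least $L$ other new sides to its left or to its right, which gives (G5). A traversing curve passes from each new gate to the next, and so exposes $2L$ fixed labels. Thus $\Omega$ is a barrier.

*Case 2: otherwise.* Then $\Omega$ has $(2L+1)(2D+1)+1$ disjoint rungs $\gamma_1,\gamma_2,\dots$, listed from left to right, that are subarcs of gates. The sides of the gates cut $\Omega$ into *cells*, including the thin strips. The *depth* of a cell is the length of the reduced word of a curve in $\Omega$ that reaches it from the cell just to the left of $\gamma_1$.

Let *zone $j$* be the part of $\Omega$ between $\gamma_j$ and $\gamma_{j+1}$, including both their strips. Every cell in a zone touches a wall. For each $j$ and each $h\le D$, apply Observation 4.3 to the components of the part of zone $j$ of depth at least $h$. Fix a resulting maximal run $\Omega'$.

Suppose first that some zone has a point of depth at least $D$ in $\Omega'$. Then a connected set of depth at least $D$ joins the walls of $\Omega'$. The words of all its points have the same prefix of length $D$. Every live curve traversing $\Omega'$ crosses $\gamma_1$ and meets this set. By Lemma 4.2, the prefix without its first and last letters has more than $L$ distinct labels, and the curve exposes all of them. So $\Omega'$ is a barrier.

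Otherwise, let $h_j<D$ be the greatest depth in the intersection of zone $j$ with $\Omega'$. Among any $2D+1$ consecutive zones there is an interior one with $h_j\ge h_{j-1}$ and $h_j\ge h_{j+1}$. Choose $2L+1$ such zones.

In each of them, some cell $R$ of $\Omega'$ has depth $h_j$ and touches both walls. Every cell adjacent to $R$ in $\Omega'$ has depth $h_j-1$. Hence all sides on the boundary of $R$ carry the same label, namely the last letter of its word. In particular, $R$ is not a strip, so these $2L+1$ cells are distinct.

For each such $R$, rename the rung on its boundary that separates it from the left end. Every chord touching this rung lies in $R$, so (G4) holds, and (G5) holds as in Case 1. A traversing curve enters $R$ through this rung and leaves through a port with the old label. It therefore exposes all $2L+1$ new labels, and $\Omega'$ is a barrier.

In both cases all new pins lie on empty curves, so (G1) holds. The stated counts follow since $b$ and $D$ are $2^{O(L)}$. ∎

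A *$K$-trap* is a box $\Sigma$ with empty walls, contained in an inner ladder, together with:

- disjoint rungs $\sigma_0,\dots,\sigma_5$ in this order, where $\sigma_0$ and $\sigma_5$ are the ends;
- barriers $B_1,\dots,B_5$ such that every live curve in $\Sigma$ from $\sigma_{s-1}$ to $\sigma_s$ traverses $B_s$ and meets $K$ independent early disks;
- a subarc $\zeta$ of a gate, called the *centre*, lying between $\sigma_2$ and $\sigma_3$.

**Lemma 4.5.** *For $K\ge K_0$ there is $q=K2^{O(L)}$ such that the following holds. Let $\Psi$ be an inner ladder with $5K+1$ designated rungs. Let $X\subseteq V_i$ satisfy $\mu(X)\ge10q\lambda_i$, and suppose that each $x\in X$ is given a curve traversing $\Psi$ within the union of its $i$-component. By adding at most $q$ ports, we can build a $K$-trap whose centre meets the curves of a subset of $X$ of weight at least $\mu(X)/(3q)$.*

*Proof.* Divide $\Psi$ at designated rungs $\rho_0,\dots,\rho_5$ into five *sections*, each with $K+1$ designated rungs. Apply Lemma 4.4 to each section. In each barrier of the third section, fix a rung that is a subarc of a gate.

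Now consider the channels of $\Psi$ itself. Discard the outer ones, those containing the lane of a discarded channel of a section, and those containing an endpoint of a fixed rung. For a suitable $q$, fewer than $q$ channels are discarded.

Assign each $x$ to a channel that its curve traverses. By (L1), each channel receives weight at most $\lambda_i$. So some remaining run $\Sigma$ receives weight at least $0.9\mu(X)/q$.

Let $\sigma_s$ be the leftmost component of $\rho_s\cap\Sigma$ that joins the walls of $\Sigma$. These rungs occur in order, since $\rho_{s-1}$ separates $\rho_s$ from the left end. Let $R_s$ be the component of the intersection of $\Sigma$ with section $s$ that borders $\sigma_s$. Components of $\rho_s\cap\Sigma$ to the left of $\sigma_s$ only cut off pockets along one wall. Hence every curve in $\Sigma$ from $\sigma_{s-1}$ to $\sigma_s$ has a subcurve in $R_s$ traversing section $s$.

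A live subcurve of this kind lies in a barrier, because $\Sigma$ avoids the discarded lanes. Distinct barriers of a section are separated by a discarded lane, and $R_s$ is connected. So this barrier is always the same one, which we call $B_s$.

Take a weighted median channel of $\Sigma$, and a live curve traversing it. This curve meets the fixed rung $\beta$ of $B_3$ at a point of $R_3$. Let $\zeta$ be the component of $\beta\cap\Sigma$ containing that point. It lies in $R_3$ and reaches a wall of $\Sigma$. It therefore meets the curves assigned to all channels on one side of the median. Their weight is at least $0.45\mu(X)/q-\lambda_i\ge\mu(X)/(3q)$. ∎

### 4.3. Existence of clean ladders

Put $a_i=k_*(mW^{k_*})^2n_i$. In the next lemma it is essential that $C_1$ does not depend on $W$.

**Lemma 4.6.** *There are an absolute constant $c_0$ and a number $C_1=k_*^{O(1)}$ such that the following holds during level $i$. Let $K\ge2$ and $c_0K\le k\le k_*$, and let $A\ge1$ be at least $a_i$ and at least the number of ports. Let $X\subseteq V_i$ satisfy $\mu(X)\ge C_1A\lambda_i$. Suppose that each $x\in X$ is given a closed topological disk $Q_x$ within the union of its $i$-component, and that the early disks meeting $Q_x$ have independence number exactly $k$. Then some clean ladder with $K$ designated rungs is traversed by curves in $Q_x$ for all $x$ in a set of weight at least $\mu(X)/(C_1A)$.*

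*Proof.* Define
$$C'=120+m(3k_*)^{k_0},\qquad C_1=10^4C',\qquad N=C'A,\qquad \Lambda=\mu(X)/N.$$
Then $\Lambda\ge10^4\lambda_i$. Put $k'=\lceil\eta k\rceil$ and $K'=d(2K+4t)$, and choose $c_0\ge k_0$ so that $k'\ge3600K'$. We give $Q_x$ the weight $\mu(x)$. Sets $Q_x$ from distinct $i$-components are disjoint.

**Claim 1.** *For all $x$ in a set $X'\subseteq X$ of weight at least $\mu(X)/2$, there are $k'$ arcs, on copies of the boundaries of pairwise disjoint early disks, with the following properties. Each arc starts on $Q_x$, is otherwise disjoint from $Q_x$, and meets sets $Q_y$ from other $i$-components of total weight at least $\Lambda$.*

*Proof.* Fix $k$ independent early disks meeting each $Q_x$, and put $M=mW^k$. The groups in which $X$ has weight less than $1000M^2\lambda_i$ contain at most a tenth of the weight of $X$.

In any other group, draw $10M$ independent samples from $X$ according to weight. With probability at least $0.95$ they lie in distinct $i$-components. In that case, by Lemma 2.3, all but at most $M$ of their sets meet $k'$ of the fixed disks of another sample. By symmetry, this holds for the last sample with probability at least $0.85$. Fixing the other samples suitably in every group, we obtain a set $R$ of at most $10A$ early disks. For all $x$ in a set of weight at least $3\mu(X)/4$, the set $Q_x$ meets $k'$ independent disks of $R$.

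For each $u\in R$, walk once around $\partial u$ from a fixed point, and order the sets $Q_x$ that meet $u$ by their first visit. Exclude $x$ if the sets visited strictly earlier weigh less than $\Lambda+\lambda_i$. This excludes weight at most $3\Lambda$ for each $u$, and at most $\mu(X)/4$ altogether. For each remaining $x$, use the parts of these walks up to their first visit to $Q_x$, reversed and moved to separate copies. ∎

Independently in each $i$-component, choose at most one $x\in X$, each with probability $\mu(x)/\Lambda$. The number $n$ of chosen vertices has expectation $N$.

Consider an arc of a chosen $x\in X'$. Take its shortest initial part that meets weight at least $\Lambda/3$ from other components; this weight is at most $\Lambda/2$. Call the arc *good* if this part meets no other chosen set, but the whole arc does. This has conditional probability at least $1/2-1/e>1/8$.

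The expected number of good arcs is thus at least $k'N/16$. Fix an outcome with at least $k'(n+N)/64$ good arcs. End each good arc at the first other chosen set that it meets. We call the set on which it starts its *owner*.

**Claim 2.** *There are at least $50N$ ladders with $2K-1$ designated rungs, each of which is a good arc. They contain no pins, their walls lie on chosen sets, and they form two families, each with pairwise disjoint interiors.*

*Proof.* Good arcs may cross each other. Draw them in increasing order of their disks, stopping each when it first meets another chosen set or a previously drawn part. By the order from Theorem 2.1, a drawn part stops at most $d$ arcs of any one owner.

Contract each chosen set together with its drawn parts, except for a tiny final segment of each part. These segments become the edges of a loopless plane multigraph. Add the pins and the point at infinity as isolated vertices. There are at most $n+3A\le n+N$ vertices, so by (E2) there are at most $3(n+N)$ parallel classes.

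Each class has at most two owners. For each owner, divide its edges in the class into *stretches* of $K'$ consecutive ones, ignoring a remainder. The number of stretches is at least
$$(n+N)\left(\frac{k'}{64K'}-6\right)\ge50N.$$
Separating the two owners of each class gives two families of stretches, each spanning regions with disjoint interiors.

Fix a stretch with owner $P$ and other end $Y$. Each of its drawn parts ends on $Y$ or on a drawn part owned by $Y$. Keep $2K+4t$ of them, no two ending on the same drawn part. Extend each along the part on which it ends, if any, back to $Y$. We obtain disjoint curves from $P$ to $Y$. The region between the first and the last contains no pin and no other chosen set.

Now consider the entire good arcs corresponding to the middle $2K+2t$ curves. They avoid the other arcs of $P$. So an arc leaving the region must cross the first $t$ or the last $t$ curves, at points on $t$ distinct arcs of $Y$. By (P1), fewer than $2t$ arcs do so. The others stay in the region and end on $Y$. Any $2K-1$ of them form the required ladder. ∎

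We now exclude three kinds of ladders.

First, at most $2\alpha(V_{<i})\le2A$ ladders contain an entire early disk.

Second, at most $2m(3k_*)^{k_0}A$ ladders violate (C3). To see this, fix a gate and one of the two families. The violating subarcs of this gate are pairwise disjoint. Every disk meets the closed curve carrying the gate in a connected set. So each violating subarc meets $k_0$ independent older disks that meet the gate nowhere else. By (G3) and Lemma 2.3, there are at most $m(3k_*)^{k_0}$ such subarcs.

Third, at most $20N$ ladders contain entire sets $Q_x$ of total weight greater than $\Lambda/10$.

Some ladder remains, and it is clean. Its middle designated rung meets sets $Q_x$ of weight at least $\Lambda/3$. Disregard those contained in the ladder and those in the $i$-components of its walls. At least $\Lambda/5$ of the weight remains. Each remaining set leaves the ladder through an end, and so traverses one of its halves. One half is therefore traversed by weight at least $\Lambda/10\ge\mu(X)/(C_1A)$. ∎

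### 4.4. Proof of Lemma 3.1

Put $K_1=K_0$. For $j=1,2,3$, put $k_j=\lceil c_0(5K_j+2t+1)\rceil$ and $K_{j+1}=k_j+1$. Finally, let $k_*=k_3$. All these numbers are $2^{O(L)}$.

**The construction.** At any time during level $i$, let $A$ be the sum of $a_i$, the number of ports, and the number of traps built so far. Let $Z$ be the union of the centres of the traps built during level $i$. Fix a point $p_x$ in general position in each $x\in V_i$, and let $F_x$ be the component of the live region minus $Z$ that contains $p_x$.

Level $i$ has three rounds. A vertex $x\in V_i$ *takes part* in round $j$ if $F_x$ meets $k_j$ independent early disks at the start of that round. For each such $x$, grow a tree from $p_x$ inside $F_x$ until the early disks that it meets have independence number $k_j$. Thicken the tree slightly to a set $Q_x^j$.

Let $U$ be the weight of the participants whose sets $Q_x^j$ do not yet meet $Z$. By Lemmas 4.6 and 4.5, there is $C=2^{O(L)}$ such that, if $U\ge CA\lambda_i$, we can build a $K_j$-trap that reduces $U$ by at least $U/(CA)$ and increases $A$ by at most $C$. Repeat this while
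$$U>\max\{\delta\mu(V_i),\,CA\lambda_i\}.$$
The participants whose sets still avoid $Z$ are then *abandoned*.

Let $A_i$ be the value of $A$ at the end of level $i$, and put $A_0=0$.

**Claim 1.** *There is $\kappa_0=2^{O(L)}$ such that $A_i\le2^{\kappa_0}(A_{i-1}+a_i)$ for all $i$.*

*Proof.* Suppose that a round starts with $A=A'$. After $s$ steps,
$$U\le\mu(V_i)\prod_{h<s}\left(1-\frac1{C(A'+Ch)}\right)\le\mu(V_i)\left(\frac{A'}{A'+Cs}\right)^{1/C^2}.$$
So the round ends with $A\le(C+\delta^{-C^2})A'$. There are three rounds. ∎

At the end of level $i$, split $Z$ at the endpoints of the centres into at most $2A_i$ arcs. Call an $i$-component *exceptional* if its union contains a chord touching three ports, or a component of the live region minus $Z$ touching three of these arcs. By (E1), at most $6A_i$ components are exceptional.

Call $x\in V_i$ *regular* if it is not abandoned and its $i$-component is not exceptional. The vertices of $V_i$ that are not regular weigh at most
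$$3\delta\mu(V_i)+(3C+6)A_i\lambda_i.\tag{3}$$
Call $x$ *enclosed* if $p_x$ lies between $\sigma_1$ and $\sigma_4$ in some trap of level $i$.

**Claim 2.** *If $x$ is regular and not enclosed, then at the end of level $i$ the set $F_x$ meets fewer than $k_*$ independent early disks.*

*Proof.* Otherwise $x$ took part in all three rounds. The set $Q_x^j$ meets a centre from round $j$, and by its choice it meets none from an earlier round.

It also meets no centre from a later round $j'$. Since $x$ is not enclosed, it would otherwise contain a curve in that trap from $\sigma_1$ to $\sigma_2$, or from $\sigma_4$ to $\sigma_3$. It would then meet $K_{j'}>k_j$ independent early disks.

Following each $Q_x^j$ from $p_x$ to its first point in $Z$, we see that $F_x$ touches three distinct arcs of $Z$. This contradicts regularity. ∎

**The deletion.** Now select the labels, and let $G'$ be obtained from $G$ by deleting the vertices that are hit. Call $x\in V_i\cap V(G')$ *bad* if its $i$-component in $G'$ has more than $3k_*$ independent neighbours in $V_{<i}$.

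**Claim 3.** *A regular vertex is hit or bad with probability at most $8\delta$.*

*Proof.* Let $x\in V_i$ be regular. By (G1) and (G2), at the end of level $i$ the disk $x$ meets at most one gate, in a single arc without pins. So it meets at most two chords, and these touch at most four ports. Hence $x$ is hit with probability at most $4\delta$.

Suppose that $x$ is enclosed in a trap $\Sigma$. If $B_1$ and $B_5$ are shut, then the union of the $i$-component of $x$ in $G'$ stays inside $\Sigma$. By (2), $x$ is not bad. This fails with probability at most $2\delta$.

Suppose that $x$ is not enclosed. The set $F_x$ touches at most two arcs of $Z$. For each, choose a trap whose centre contains it. A live curve from $p_x$ to this centre traverses $B_2$ or $B_4$ of that trap. If these at most four barriers are shut, then the union of the $i$-component of $x$ in $G'$ lies in $F_x$. By Claim 2, $x$ is not bad. This fails with probability at most $4\delta$. ∎

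Let $X$ consist of all vertices that are hit, bad, or not regular. By (3) and Claim 3, for some selection of labels,
$$\mu(X)\le11\delta\mu(G)+(3C+6)\sum_iA_i\lambda_i.$$
If $\kappa\ge\kappa_0+1$, then Claim 1 and the assumption $\lambda_{i+1}\le2^{-\kappa}\lambda_i$ give
$$\sum_iA_i\lambda_i\le2^{\kappa_0+1}\sum_ia_i\lambda_i.$$
By the definition of $a_i$, the required bound on $\mu(X)$ holds for a suitable $\kappa=2^{O(L)}$ with $\kappa\ge3k_*$.

Finally, let $B$ be an $i$-component of $G-X$, and let $x$ be a vertex of $B$ of least level $j$. Then $B$ is also a $j$-component of $G-X$, and $x$ is not bad. Hence $\alpha(N(B))\le3k_*\le\kappa$. ∎

### 4.5. Proof of Lemma 3.2

Let $H^*$ be obtained from $H[T]$ by making $N(B)$ a clique for every component $B$ of $H-T$. It is a string graph, as we see by enlarging each disk of $T$ by the unions of its adjacent components. All independence numbers below refer to $H$.

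**Claim 1.** *A set $I\subseteq T$ that is independent in $H$ spans $O(w|I|)$ edges of $H^*$.*

*Proof.* We use the sampling method of Clarkson and Shor [5]. Assign each edge to a component $B$ that creates it, and keep each vertex of $I$ with probability $1/w$. With probability at least $1/(ew^2)$, the two ends of an edge are the only kept neighbours of its component. The edges for which this happens form a planar graph on the kept vertices. So their expected number is at most $3|I|/w$. ∎

**Claim 2.** *For every $T'\subseteq T$ and every sufficiently small $\xi>0$, there are $S,X'\subseteq T'$ with $\alpha(S)\le(w/\xi)^{O(1)}$ and $\mu(X')=O(\xi)\mu(T')$ such that every component of $H^*[T'\setminus(S\cup X')]$ has weight at most $3\mu(T')/4$.*

*Proof.* Assume $\mu(T')=1$, and put $s=\lceil w/\xi^2\rceil$ and $\sigma=\xi^2/s^2$. As long as some remaining disk, together with its larger remaining neighbours in $H$, weighs more than $\sigma$, move these disks to $S$. Then $\alpha(S)\le d/\sigma$. We may assume that the remainder $T''$ weighs more than $3/4$.

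Two independent samples from $T''$, drawn according to weight, are equal or adjacent in $H$ with probability at most $3\sigma$. So $s$ samples are distinct and independent in $H$ with probability $1-O(\xi^2)$. By Claim 1, two samples are equal or adjacent in $H^*$ with probability $O(\xi^2+w/s)=O(\xi^2)$.

Replace each vertex of $H^*[T'']$ by a clique of size proportional to its weight. The result is a string graph with, say, $n$ vertices and $O(\xi^2n^2)$ edges. Theorem 2.2 gives a separator of size $O(\xi n)$. Let $X'$ consist of the vertices whose whole clique lies in this separator. Every remaining component weighs at most $2/3+O(\xi)\le3/4$. ∎

Apply Claim 2 recursively, starting with $T$ and continuing with the resulting components. Stop at components of weight at most $\tau$, and delete them. The recursion has depth $h=O(\log(\lambda/\tau))$. Taking $\xi$ to be a small constant multiple of $\delta/h$, the sets $X'$ have total weight at most $\delta\mu(T)$. The final components are pairwise disjoint and nonadjacent, so they have total weight at most $\tau\alpha(T)$. Let $X$ be the union of these components and all the sets $X'$.

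Give each node of the recursion tree the union of the sets $S$ chosen at that node and its ancestors. This is a tree-decomposition of $H^*-X$ whose bags have independence number at most $h(w/\xi)^{O(1)}$ in $H$. Each set $N(B)\setminus X$ is a clique of $H^*-X$, and so lies in a bag. ∎
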